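# Maximal inequalities for centered norms: Latała's problem and polynomial norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latała asked which Banach spaces satisfy a maximal inequality for the centered norms $\|S_k\|-a_k$ of sums of symmetric i.i.d. vectors, and in particular whether $L^p$ does. We prove that $L^p$ does if and only if $p$ is an even integer. For an arbitrary separable space $E$, the inequality holds in $L^p(E)$ exactly when $\|\cdot\|_E^p$ is a polynomial. We also determine all separable rearrangement invariant function spaces, scalar or vector valued, that satisfy it in some equivalent norm. In finite dimensions we find the optimal constant up to a logarithm. The positive results in infinite dimensions follow from a Lévy–Ottaviani inequality for arbitrarily centered U-statistics.

## 1. Introduction

All spaces are real, and $S_k=X_1+\dots+X_k$. Limit theorems such as that of Giné and Mason [3] concern the fluctuations of a norm around a deterministic centering. These can be much smaller than the norm itself, so the classical maximal inequalities do not control them. This led Latała [6] to the following property.

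A separable Banach space has **property (M)** if there are $C_1,C_2<\infty$ such that
$$
\mathbb P\Big(\max_{i\le k\le n}\big|\|S_k\|-a_k\big|\ge C_1t\Big)\le C_2\max_{i\le k\le n}\mathbb P\big(\big|\|S_k\|-a_k\big|\ge t\big)\tag{1}
$$
for all symmetric i.i.d. $X_1,X_2,\dots$, all $n/2\le i\le n$, and all $a_k,t>0$.

Latała proved (M) for Hilbert spaces, with $C_1=19$ and $C_2=6$, and a stronger inequality on the real line. Using specially constructed norms, he showed that (M) can fail. He asked for a characterization of (M), and in particular whether it holds in $L^p$ for $1<p<\infty$. To my knowledge these are the best previous results, and the question was undecided for every such $p\ne2$.

Call a norm **$p$-polynomial** if $\|x\|^p=A(x,\dots,x)$ for a bounded symmetric $p$-linear form $A$. On a nonzero space this forces $p$ to be an even integer. Such norms were studied by Reznick [12].

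**Theorem A.** Let $1\le p<\infty$.

1. Every separable Banach space with a $p$-polynomial norm has (M), with constants depending only on $p$. Symmetry of the $X_j$ is not needed.
2. Let $E\neq\{0\}$ be a separable Banach space and let $L^p(\mu)$ be separable and infinite dimensional. Then $L^p(\mu;E)$ has (M) if and only if the norm of $E$ is $p$-polynomial. If it is not, then for every fixed $1\le i\le n$ and every $C_1$, inequality (1) requires $C_2\ge n-i+1$.

Thus **$L^p$ has (M) exactly for $p=2,4,6,\dots$**. For all other $p$, the union bound cannot be improved. The same holds for the Schatten class $S_p$, which contains $\ell_p$ and has a polynomial norm for even $p$. Also, $L^2(E)$ has (M) if and only if $E$ is a Hilbert space.

Part 1 follows from an inequality that needs no integrability, symmetry of the distribution, or degeneracy. Montgomery-Smith [11] proved a maximal inequality for uncentered i.i.d. sums, and de la Peña and Montgomery-Smith [2] proved tail decoupling for U-statistics of a single order. The point here is that different orders are mixed and the centering is arbitrary.

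**Theorem B.** Let $\xi_1,\xi_2,\dots$ be i.i.d. For $0\le r\le d$, let $h_r$ be a measurable, permutation invariant function of $r$ variables with values in a separable Banach space $B$. Put
$$U_k=\sum_{I\subset\{1,\dots,k\},\ |I|\le d}h_{|I|}(\xi_I).$$
There is $K_d$, depending only on $d$, such that for all $0\le i\le n$, $a_k\in B$ and $t>0$,
$$
\mathbb P\Big(\max_{i\le k\le n}\|U_k-a_k\|>K_dt\Big)\le K_d\max_{i\le k\le n}\mathbb P(\|U_k-a_k\|>t).
$$

In particular, Theorem B applies to $U_k=P(S_k)$ for every continuous polynomial $P$ of degree at most $d$.

Property (M) refers to a specific norm, so one may hope to gain it by renorming. Write $E\in\mathcal P_p$ if $E$ has an equivalent $p$-polynomial norm. For a rearrangement invariant (r.i.) space $Y$ in the sense of [8], let $Y(E)$ be the space of measurable $E$-valued $f$ with $\|f(\cdot)\|_E\in Y$. Equalities of function spaces are up to equivalence of norms.

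**Theorem C.** Let $E\ne\{0\}$ be a separable Banach space. Let $Y$ be $\ell_p$ with $1\le p<\infty$, or a separable r.i. space on $(0,1)$ or $(0,\infty)$. Then $Y(E)$ has an equivalent norm with (M) if and only if it has an equivalent polynomial norm. This happens exactly in the following cases:

1. $Y=\ell_p$, with $p$ even and $E\in\mathcal P_p$;
2. $Y=L^p(0,1)$, with $p$ even and $E\in\mathcal P_p$;
3. $Y=L^p(0,\infty)\cap L^q(0,\infty)$, with $p\le q$ even and $E\in\mathcal P_p\cap\mathcal P_q$.

For $E=\mathbb R$, the same list occurs in the classification of r.i. spaces with a separating polynomial by González, Gonzalo and Jaramillo [4]. Here the polynomial has to be produced from a probability inequality.

The last two results apply to all Banach spaces.

**Corollary D.** If an infinite dimensional space has (M), then it has type $2-\varepsilon$ for every $\varepsilon\in(0,1)$, and the infimum of its cotypes is an even integer not exceeding $2C_2$.

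**Theorem E.** In every $d$-dimensional normed space, for symmetric i.i.d. $X_j$ and $n/2\le i\le n$,
$$
\mathbb P\Big(\max_{i\le k\le n}\big|\|S_k\|-a_k\big|>7t\Big)\le10d\max_{i\le k\le n}\mathbb P\big(\big|\|S_k\|-a_k\big|>t\big).
$$
For all large $d$ there is a $d$-dimensional space in which (M) requires $C_2\ge cd/\log d$, whatever $C_1$ is. Here $c>0$ is absolute.

These results settle the $L^p$ question and solve the characterization problem in the classes stated. They do not classify all norms. I do not know whether every space with (M) has an equivalent polynomial norm.

## 2. U-statistics and polynomial norms

For i.i.d. vectors in a Banach space, Montgomery-Smith [11] proved
$$\mathbb P\Big(\max_{k\le m}\|S_k\|>30t\Big)\le9\,\mathbb P(\|S_m\|>t).$$
Splitting into $q$ blocks gives
$$
\mathbb P\Big(\max_{k\le qm}\|S_k\|>30qt\Big)\le9q\,\mathbb P(\|S_m\|>t).\tag{2}
$$

We also use the following fact, as in [2]. If $Z$ is a real mean-zero polynomial of degree at most $s$ in independent random signs, then
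$$\mathbb P(Z\ge0)\ge 9^{-s}/4.\tag{3}$$
Indeed, Bonami's inequality $\mathbb EZ^4\le9^s(\mathbb EZ^2)^2$ [1] and Hölder's inequality give $(\mathbb E|Z|)^2\ge9^{-s}\mathbb EZ^2$. On the other hand, $(\mathbb E|Z|)^2=4(\mathbb EZ_+)^2\le4\,\mathbb EZ^2\,\mathbb P(Z\ge0)$.

**Lemma 1.** Let $h$ be a permutation invariant $B$-valued kernel of order $r\ge1$. Let $n\ge r$ and $m=\lfloor n/r\rfloor$. With independent copies $(\xi^1_j),\dots,(\xi^r_j)$ of $(\xi_j)$, put
$$
V_k=\sum_{I\subset\{1,\dots,k\},\,|I|=r}h(\xi_I),\qquad 
D(l_1,\dots,l_r)=\sum_{j_1\le l_1,\dots,j_r\le l_r}h(\xi^1_{j_1},\dots,\xi^r_{j_r}).
$$
There is $A_r$, depending only on $r$, such that
$$\mathbb P\Big(\max_{k\le n}\|V_k\|>A_rt\Big)\le A_r\,\mathbb P(\|D(m,\dots,m)\|>t).$$

*Proof.* Let $M_s=\max_{l_1,\dots,l_s\le n}\|D(l_1,\dots,l_s,m,\dots,m)\|$ for $0\le s\le r$. Condition on all sequences except the $s$-th. The array
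$$\big(D(l_1,\dots,l_{s-1},l,m,\dots,m)\big)_{l_1,\dots,l_{s-1}\le n}$$
is then the $l$-th partial sum of i.i.d. vectors in a finite $\ell_\infty$-sum of copies of $B$. Since $n\le2rm$, inequality (2) gives
$$\mathbb P(M_s>60rt)\le18r\,\mathbb P(M_{s-1}>t).\tag{4}$$

Give the indices $1,\dots,n$ independent uniform colors in $\{-1,1\}^r$, and fix $r$ distinct colors. Let $V_k'$ be the part of the sum $V_k$ over those $I$ that contain each of the fixed colors. Given $(\xi_j)$, it is a polynomial of degree at most $r^2$ in random signs, with mean $\kappa V_k$, where $\kappa=r!\,2^{-r^2}$.

Given $(\xi_j)$, choose $k$ and a norm-one functional $y$ with $y(V_k)=\max_{l\le n}\|V_l\|$. Applying (3) to $y(V_k'-\kappa V_k)$ and integrating, we get
$$
\mathbb P\Big(\max_{k\le n}\|V_k\|>t\Big)\le4\cdot9^{r^2}\,\mathbb P\Big(\max_{k\le n}\|V'_k\|>\kappa t\Big).
$$
Given the colors, $(V_k')_k$ has the law of $(D(l_1(k),\dots,l_r(k)))_k$, where $l_s(k)$ counts the indices up to $k$ with the $s$-th color. So the last probability is at most $\mathbb P(M_r>\kappa t)$. Now iterate (4). ∎

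**Proof of Theorem B.** We allow the kernels to depend measurably on a random element $\omega$ independent of $(\xi_j)$. It then suffices to treat $i=0$. Indeed, $\xi_1,\dots,\xi_i$ can be absorbed into $\omega$, with new kernels
$$z\longmapsto\sum_{I\subset\{1,\dots,i\},\,|I|\le d-r}h_{|I|+r}(\xi_I,z_1,\dots,z_r).$$
Put $\alpha=\max_{0\le k\le n}\mathbb P(\|U_k-a_k\|>t)$. We induct on $d$.

If $d=0$, then $U_k$ does not depend on $k$. Either $\alpha\ge1/2$, or $\|a_k-a_0\|\le2t$ for all $k$. In both cases $K_0=3$ works.

Let $d\ge1$. If $n<d$, the top kernel does not occur and the induction hypothesis applies. Otherwise choose disjoint blocks $B_1,\dots,B_d\subset\{1,\dots,n\}$ of size $m=\lfloor n/d\rfloor$. For $T\subset\{1,\dots,d\}$, let $U(T)$ be the statistic formed from the indices in $\bigcup_{s\in T}B_s$. It has the law of $U_{m|T|}$. In the following alternating sum, only sets $I$ that meet every block survive:
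$$
\sum_T(-1)^{d-|T|}U(T)=\sum_{j_1\in B_1,\dots,j_d\in B_d}h_d(\xi_{j_1},\dots,\xi_{j_d}).
$$
Hence, with the deterministic vector $b=m^{-d}\sum_T(-1)^{d-|T|}a_{m|T|}$,
$$
\mathbb P\Big(\Big\|\sum_{j_1\in B_1,\dots,j_d\in B_d}\big(h_d(\xi_{j_1},\dots,\xi_{j_d})-b\big)\Big\|>2^dt\Big)\le2^d\alpha.
$$
Apply Lemma 1, conditionally on $\omega$, to $h=h_d-b$. With $H=2^dA_d$, we obtain
$$\mathbb P\Big(\max_{k\le n}\|V_k\|>Ht\Big)\le H\alpha.$$

Let $U_k'$ be the part of $U_k$ of order less than $d$, and let $a_k'=a_k-\binom kdb$. Then $U_k-a_k=V_k+(U_k'-a_k')$. Therefore
$$\mathbb P(\|U_k'-a_k'\|>(H+1)t)\le(H+1)\alpha\quad\text{for all }k.$$
The induction hypothesis gives the theorem with $K_d=H+(H+1)K_{d-1}$. ∎

**Proof of Theorem A(1).** Expand $A(S_k,\dots,S_k)$ and group the terms by the set of indices that occur. This writes $\|S_k\|^p$ in the form required by Theorem B, with $d=p$. We pass from powers to norms as in [6].

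Let $\alpha=\max_{i\le k\le n}\mathbb P(|\|S_k\|-a_k|>t)$. We may assume $\alpha<1/19$. For $i\le k,l\le n$ we have $l\le2k$, so (2) gives $\mathbb P(\|S_l\|>60(a_k+t))\le18\alpha$. Hence $a_l-t\le60(a_k+t)$. With $a=\min_ka_k$, it follows that $a_k+t\le62(a+t)$ for all $k$.

For $s\ge0$ and $C\ge1$ we therefore have
$$
\begin{aligned}
|s-a_k|\le t&\ \Longrightarrow\ |s^p-a_k^p|\le p\,62^{p-1}t(a+t)^{p-1},\\
|s-a_k|>Ct&\ \Longrightarrow\ |s^p-a_k^p|>C\,2^{1-p}t(a+t)^{p-1}.
\end{aligned}
$$
The second line uses $\max(s,a_k)\ge\max(a,t)$. For $C=p\,124^{p-1}K_p$, Theorem B now yields
$$\mathbb P\Big(\max_{i\le k\le n}\big|\|S_k\|-a_k\big|>Ct\Big)\le K_p\alpha.$$
This gives (1) with $C_1=2C$ and $C_2=\max(19,K_p)$. ∎

## 3. The obstruction

A normed space $G$ is *finitely representable* in $F$ if, for each finite subset of $G$, there are linear maps from its span into $F$ that change the norms of its elements arbitrarily little. This is equivalent to the usual definition.

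**Lemma 2.** Suppose (1) holds in $F$ for a given window $W=\{i,\dots,n\}$, and $G$ is finitely representable in $F$. Then for all finitely valued symmetric i.i.d. vectors in $G$ and all $a_k>0$,
$$
\mathbb P(\|S_k\|\ne a_k\text{ for some }k\in W)\le C_2\max_{k\in W}\mathbb P(\|S_k\|\ne a_k).\tag{5}
$$

*Proof.* Choose $t>0$ so that $(C_1+1)t$ is below every nonzero value of $|\|S_k\|-a_k|$, $k\in W$. Choose a linear map $J$ into $F$ with $|\|JS_k\|-\|S_k\||<t$ for all values of these $S_k$. Apply (1) to the vectors $JX_j$. ∎

### Invariant norms

Fix a Banach space $E$. Let $\mathcal S(E)$ be the space of simple functions $(0,\infty)\to E$ with bounded support.

Let $\mathcal M$ be the space of finitely supported symmetric signed measures on $E\setminus\{0\}$, and let $\mathcal M_+$ be its positive cone. A symmetric measure on $E$ defines an element of $\mathcal M$ by discarding its mass at $0$. Convolutions are always computed before this mass is discarded. Put
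$$[x]=\tfrac12(\delta_x+\delta_{-x}),\qquad \nu_f=\int_0^\infty[f(s)]\,ds\in\mathcal M_+\quad(f\in\mathcal S(E)).$$
A norm on $\mathcal S(E)$ is **invariant** if it has the form $\|f\|=N(\nu_f)$. For example, the $L^p(E)$ norm corresponds to
$$N_p(\nu)=\Big(\int\|x\|^p\,d\nu\Big)^{1/p}.$$

For $x,u\in E$, write $\Delta_u=\delta_u+\delta_{-u}-2\delta_0$ and
$$
\sigma^L_{x,u}=\Delta_u^{*L}*[x]=\sum_{j=0}^{2L}(-1)^j\binom{2L}j\,[x+(L-j)u].
$$

The next lemma is the main construction. It builds a random walk in which one rare step changes $\nu_{S_k}$ at exactly one time of the window. Latała's counterexample also uses rare perturbations seen at different times, but there the norm is designed to separate them. Here the norm is given.

**Lemma 3.** Let $W=\{i,\dots,n\}$ with $i\ge1$, let $L=|W|$, and let $\sigma=\sigma^L_{x,u}$ with $u\ne0$. There are $\gamma_k\in\mathcal M_+$, $k\in W$, with the following property. If an invariant norm $N$ satisfies (5) on $W$, then for all $\rho\in\mathcal M_+$ and $\varepsilon>0$,
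$$
\#\big\{k\in W:\ N(k\rho+\varepsilon\gamma_k+\varepsilon k\sigma)\ne N(k\rho+\varepsilon\gamma_k)\big\}\le C_2.\tag{6}
$$
All arguments of $N$ in (6) lie in $\mathcal M_+$.

*Proof.* **Step 1: a convolution identity.** For $0\le r<L$, the measure $\tau_r=\Delta_u^{*(L-r)}*[x]$ on $E$ is symmetric and has total mass zero. Choose a finite symmetric set $\Gamma\subset E$ containing $0$, $u$ and the supports of all $\tau_r$. Let $\mathcal A$ be the affine space of symmetric signed measures on $\Gamma$ of total mass one.

The measures that are strictly positive on $\Gamma$ form a nonempty open subset of $\mathcal A$. Evaluations at them therefore span the dual of the space of polynomials of degree at most $n$ on $\mathcal A$. Consequently there are strictly positive $\pi_1,\dots,\pi_R\in\mathcal A$ and reals $w_{rb}$ such that, for every such polynomial $P$ and $0\le r<L$,
$$\sum_{b=1}^Rw_{rb}P(\pi_b)=\text{the coefficient of }s^r\text{ in }P(\delta_0+s\Delta_u).$$
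Applying this to the coordinates of the map $\pi\mapsto\pi^{*(k-1)}$ gives
$$\sum_bw_{rb}\,\pi_b^{*(k-1)}=\binom{k-1}r\Delta_u^{*r}\qquad(k\in W).$$

By polynomial interpolation on the $L$ points of $W$, there are reals $c_{jr}$ with
$$\sum_{r<L}c_{jr}\binom{k-1}r=k\,\mathbf 1_{\{j=k\}}\qquad(j,k\in W).$$
For a sufficiently small fixed $\eta>0$, all the measures
$$\pi_{jb}=\pi_b+\eta\sum_{r<L}c_{jr}w_{rb}\tau_r\qquad(j\in W)$$
are symmetric probability measures. Put $\pi_{0b}=\pi_b$ and $\gamma_k=\eta^{-1}\sum_b\pi_b^{*k}$. Since $\Delta_u^{*r}*\tau_r=\sigma$,
$$
\eta^{-1}\sum_b\pi_b^{*(k-1)}*\pi_{jb}=\gamma_k+k\,\mathbf 1_{\{j=k\}}\,\sigma\qquad(j,k\in W).\tag{7}
$$

**Step 2: the random walk.** Take a small $\theta>0$ and an integer $V\ge\theta^{-2}$. Choose disjoint intervals $I_1,\dots,I_R$ of length $\varepsilon/\eta$. Define $f_{j,v}\in\mathcal S(E)$, for $j\in\{0\}\cup W$ and $1\le v\le V$, as follows.

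- On $I_b$ with normalized Lebesgue measure, the functions $f_{j,v}$ are independent, and $f_{j,v}$ has law $\pi_{jb}$.
- Outside $\bigcup_bI_b$, they have pairwise disjoint supports, and each of these parts has symmetrized distribution $\rho$.

Let $X=\pm f_{j,v}$, where the sign, the *label* $v$ and the *type* $j$ are independent. The sign and label are uniform. Each type $j\in W$ has probability $\theta/j$, and type $0$ has the remaining probability. Let $X_1,\dots,X_n$ be independent copies of $X$, and put $a_k=N(k\rho+\varepsilon\gamma_k)>0$.

Let $\Omega_0$ be the event that the $n$ labels are distinct and at most one type is nonzero. Its complement has probability $O(\theta^2)$. For $k\in W$, let $\Omega_k\subset\Omega_0$ be the event that, in addition, one of $X_1,\dots,X_k$ has type $k$. These events are disjoint, and each has probability $\theta+O(\theta^2)$.

On $\Omega_0$, the law of the function $S_k$ on $I_b$ is the convolution of the laws of its summands. So (7) gives
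$$\nu_{S_k}=k\rho+\varepsilon\gamma_k+\mathbf 1_{\Omega_k}\,\varepsilon k\sigma\qquad(k\in W).$$
If $m$ denotes the left side of (6), then (5) yields $m\theta\le C_2\theta+O(\theta^2)$. Let $\theta\to0$. ∎

**Lemma 4.** Let $E\neq\{0\}$, and let $\phi:E\to\mathbb R$ be even and continuous, with $\|x\|^p\le\phi(x)\le K\|x\|^p$. Suppose that for some $L$ we have $\int\phi\,d\sigma^L_{x,u}=0$ for all $x,u$. Then $p$ is an even integer and $\phi(x)=A(x,\dots,x)$ for a bounded symmetric $p$-linear form $A$.

*Proof.* All differences of $\phi$ of order $2L$ vanish. By Fréchet's classical theorem, $\phi$ is a polynomial of degree less than $2L$ on each affine line. Interpolating in each coordinate shows that it is a polynomial on each finite dimensional subspace. The two bounds force $p$ to be an even integer and $\phi(sx)=s^p\phi(x)$. Polarization gives $A$, and the upper bound on $\phi$ makes $A$ bounded. ∎

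**Proof of Theorem A(2).** If the norm of $E$ is $p$-polynomial with form $A$, then so is the norm of $L^p(\mu;E)$, with form $\int A(f_1,\dots,f_p)\,d\mu$. Part 1 applies.

Otherwise, fix $W=\{i,\dots,n\}$ and $L=|W|$. By Lemma 4 there is $\sigma=\sigma^L_{x,u}$ with $\int\|\cdot\|^p\,d\sigma\ne0$. Every finite dimensional subspace of $(\mathcal S(E),N_p)$ embeds isometrically in some $\ell_p^m(E)$, and hence in $L^p(\mu;E)$. So (1) implies (6) for $N_p$. Since $N_p^p$ is linear in the measure, every $k\in W$ is counted in (6). Thus $C_2\ge L$. ∎

**Proof of Corollary D.** Suppose $\ell_p$, $p<\infty$, is finitely representable in a space with (M). Then so is $(\mathcal S(\mathbb R),N_p)$, and the preceding proof shows that $p$ is even. Since the $p$-th differences of $x^p$ do not vanish, a window of length $L=p/2$ gives $C_2\ge p/2$. The case $p=\infty$ is impossible, because $\ell_1$ is finitely representable in $\ell_\infty$.

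The Maurey–Pisier theorem [9, 10] states that $\ell_p$ and $\ell_q$ are finitely representable in an infinite dimensional space when $p$ is the supremum of its types and $q$ is the infimum of its cotypes. Since $p\le2$, the corollary follows. ∎

## 4. Equivalent norms

We show that (M) forces an invariant norm to be constant in all the directions $\sigma^L_{x,u}$. We then reduce arbitrary equivalent norms to invariant ones.

Every invariant norm has the following properties, for $\mu,\nu\in\mathcal M_+$.

- **(N1)** $N(\mu)\le N(\mu+\nu)\le N(\mu)+N(\nu)$.
- **(N2)** $N(\lambda\nu)\le\lambda N(\nu)$ for $\lambda\ge1$.
- **(N3)** $N(\nu)\le N(\nu+s\sigma^1_{x,u})$ if $s>0$ and $\nu\ge2s[x]$.

For (N1), take disjointly supported $f,g$ with $\nu_f=\mu$ and $\nu_g=\nu$. Use the triangle inequality and $2f=(f+g)+(f-g)$.

For (N3), take $f$ with $\nu_f=\nu$ that equals $x$ on disjoint sets $A,B$ of measure $s$. Use the same identity with $g=u(\mathbf 1_A-\mathbf 1_B)$.

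For (N2) with $\lambda=a/b$ rational, take $a$ disjointly supported functions with distribution $\nu/b$. Their sum is $a/b$ times the average of the sums over $b$-element subfamilies. Monotonicity extends the bound to real $\lambda$.

Call $N$ **regular** if $N(\varepsilon\nu)\to0$ as $\varepsilon\to0$, for every $\nu\in\mathcal M_+$. By (N1), $|N(\mu)-N(\nu)|\le N(|\mu-\nu|)$. So a regular $N$ is continuous on the measures supported by any fixed finite set.

Let $\mathcal C_L\subset\mathcal M$ be the convex cone generated by all the measures $\pm\sigma^L_{x,u}$ and $\sigma^1_{x,u}$.

**Proposition 5 (rigidity).** Let $N$ be a regular invariant norm such that $(\mathcal S(E),N)$ is finitely representable in a space with (M). Let $L>C_2$ be an integer. If $\mu,\nu\in\mathcal M_+$ and $\nu-\mu\in\mathcal C_L$, then $N(\mu)\le N(\nu)$.

*Proof.* **Step 1: $N$ is constant in the direction $\sigma=\sigma^L_{x,u}$.** We may assume $\sigma\neq0$ in $\mathcal M$. For $c>0$, consider the convex set
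$$\mathcal U=\{\nu\in\mathcal M_+:\ \nu(\{z\})>c\,|\sigma(\{z\})|\text{ for all }z\in\operatorname{supp}\sigma\}.$$
It is stable under adding elements of $\mathcal M_+$. Put $\psi=\log N$ and
$$\Lambda=\sup\Big\{\frac{|\psi(\nu+s\sigma)-\psi(\nu)|}{s}:\ s>0,\ \ \nu,\ \nu+s\sigma\in\mathcal U\Big\}.$$
Each of the two measures in this supremum is at most $1+s/c$ times the other. Hence $\Lambda\le1/c$, by (N1) and (N2).

Fix such a pair $\nu$, $\nu+s\sigma$, and let $W=\{n-L+1,\dots,n\}$. Take $n\ge2L$ so large that $\frac kn\nu$ and $\frac kn(\nu+s\sigma)$ lie in $\mathcal U$ for all $k\in W$. Let $\gamma_k$ be given by Lemma 3. For an integer $m\geq1$ and $0\le l\le m$, put
$$\varepsilon=\frac{s}{nm},\qquad\rho_l=\frac1n\Big(\nu+\frac{ls}m\sigma\Big),\qquad\nu_{k,l}=k\rho_l+\varepsilon\gamma_k\in\mathcal U.$$
Then $\nu_{k,l+1}=\nu_{k,l}+\varepsilon k\sigma$.

By Lemmas 2 and 3, for each $l<m$ the difference $\psi(\nu_{k,l+1})-\psi(\nu_{k,l})$ is nonzero for at most $C_2$ values of $k$. Its absolute value is always at most $\Lambda s/m$. Summing over $l$ and $k$,
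$$\sum_{k\in W}|\psi(\nu_{k,m})-\psi(\nu_{k,0})|\le C_2\Lambda s.$$
Let $m\to\infty$, which removes the terms $\varepsilon\gamma_k$. Then let $n\to\infty$, so that $k/n\to1$ on $W$. By continuity,
$$L\,|\psi(\nu+s\sigma)-\psi(\nu)|\le C_2\Lambda s.$$
Thus $\Lambda\le(C_2/L)\Lambda$, and so $\Lambda=0$. As $c$ was arbitrary, $N(\nu+s\sigma)=N(\nu)$ whenever both measures belong to $\mathcal M_+$ and are strictly positive on $\operatorname{supp}\sigma$.

**Step 2.** Write $\nu-\mu=\beta_1+\dots+\beta_R$, where each $\beta_r$ is a positive multiple of a generator of $\mathcal C_L$. Choose $\omega\in\mathcal M_+$ that is positive at all nonzero points occurring in the defining sums of these generators. Fix $\delta>0$.

Pass from $\mu+\delta\omega$ to $\nu+\delta\omega$ by adding $\beta_1/m,\dots,\beta_R/m$ in turn, repeating this $m$ times. All intermediate measures are within $O(1/m)$ of the segment joining the endpoints. So for large $m$ they are all at least $\delta\omega/2$. By Step 1 and (N3), for large $m$ no step decreases $N$. Thus $N(\mu+\delta\omega)\le N(\nu+\delta\omega)$. Let $\delta\to0$. ∎

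For positive integers $T,m$, let $\mathcal S_{T,m}\subset\mathcal S(E)$ consist of the functions that vanish outside $(0,T]$ and are constant on each of its $m$ equal subintervals. The next proof uses the standard concentration method for finding symmetric structure in a normed space (see [10]).

**Proposition 6.** Let $\|f\|_0=N_0(\nu_f)$ be a regular invariant norm, and let $F$ have (M). Suppose there are a constant $D$ and linear maps $J_{T,m}:\mathcal S_{T,m}\to F$ with
$$\|g\|_0\le\|J_{T,m}g\|\le D\|g\|_0.$$
Then for every integer $L>C_2$,
$$
\mu,\nu\in\mathcal M_+,\quad\nu-\mu\in\mathcal C_L\quad\Longrightarrow\quad N_0(\mu)\le DN_0(\nu).\tag{8}
$$

*Proof.* Take independent uniform points $s_1,\dots,s_m$ of $(0,T)$ and independent signs $\epsilon_1,\dots,\epsilon_m$. Let $R_{T,m}f\in\mathcal S_{T,m}$ have the value $\zeta_l=\epsilon_lf(s_l)$ on the $l$-th subinterval. This random function is linear in $f$. Taking both limits along a free ultrafilter, define the seminorm
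$$\|f\|_*=\lim_T\lim_m\ \mathbb E\|J_{T,m}R_{T,m}f\|.$$

Fix $f$, and fix $T$ with $\operatorname{supp}f\subset(0,T]$. The $\zeta_l$ are i.i.d. in a finite set $H$, and their law depends only on $\nu_f$ and $T$. By the law of large numbers and continuity, $\|R_{T,m}f\|_0\to\|f\|_0$ in probability as $m\to\infty$. These variables are also uniformly bounded. Hence $\|\cdot\|_*$ is an invariant norm with $\|f\|_0\le\|f\|_*\le D\|f\|_0$. In particular it is regular.

Changing at most $\delta m$ of the $\zeta_l$ changes $\Phi_m=\|J_{T,m}R_{T,m}f\|$ by at most
$$DN_0\Big(\delta T\sum_{z\in H-H}[z]\Big).$$
This bound does not depend on $m$ and tends to zero with $\delta$. By the bounded differences inequality, the Hamming $\delta m$-neighborhood of a set of probability at least $1/2$ has probability tending to one as $m\to\infty$. Apply this to the sets where $\Phi_m$ is at most, or at least, its median. Since $\Phi_m$ is uniformly bounded, we get $\Phi_m-\mathbb E\Phi_m\to0$ in probability.

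Given finitely many $f$, we can therefore choose $T$, then $m$, and then a realization of $R_{T,m}$ for which all the numbers $\|J_{T,m}R_{T,m}f\|$ are as close to $\|f\|_*$ as we wish. So $(\mathcal S(E),\|\cdot\|_*)$ is finitely representable in $F$. Proposition 5 gives (8). ∎

### Proof of Theorem C

In cases 1 and 2 the space has an equivalent $p$-polynomial norm. In case 3, let $E_p$ and $E_q$ be the two renormings of $E$. Then
$$\big(\|f\|_{L^p(E_p)}^{pq}+\|f\|_{L^q(E_q)}^{pq}\big)^{1/(pq)}$$
is an equivalent $pq$-polynomial norm. Polynomial norms have (M) by Theorem A. It remains to show that an equivalent norm with (M) forces one of the three cases.

**Step 1: $Y=\ell_p$.** Each $(\mathcal S_{T,m},N_p)$ embeds isometrically in $\ell_p(E)$, so (8) holds for $N_0=N_p$ and some $D,L$. Define, for $\sigma\in\mathcal M$,
$$
Q(\sigma)=\inf\big\{D^pN_p(\nu)^p-N_p(\mu)^p:\ \mu,\nu\in\mathcal M_+,\ \nu-\mu-\sigma\in\mathcal C_L\big\}.
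$$
The Jordan decomposition gives $Q<+\infty$, and (8) gives $Q(0)=0$. Since $N_p^p$ is linear, $Q$ is subadditive and positively homogeneous. It is finite because $Q(\sigma)+Q(-\sigma)\ge0$.

By the Hahn–Banach theorem there is a linear functional $\ell\le Q$ on $\mathcal M$. Put $\phi(x)=\ell([x])$. We have $Q([x])\le D^p\|x\|^p$ and $Q(-[x])\le-\|x\|^p$, so
$$\|x\|^p\le\phi(x)\le D^p\|x\|^p.$$
For $\beta\in\mathcal C_L$ we have $Q(-\beta)\le0$, and so $\ell(\beta)\ge0$.

Taking $\beta=\sigma^1_{x,u}$ shows that $\phi$ is midpoint convex. Being locally bounded, it is convex and continuous. Taking $\beta=\pm\sigma^L_{x,u}$ and applying Lemma 4 shows that $p$ is even and $\phi$ is a $p$-homogeneous polynomial. The function $\phi^{1/p}$ is the gauge of the symmetric convex set $\{\phi\le1\}$, so it is an equivalent norm. Thus $E\in\mathcal P_p$.

**Step 2: scalar spaces on the half-line.** Let $Z$ be a separable r.i. space on $(0,\infty)$ that has an equivalent norm with (M). We show that $Z=L^p\cap L^q$ with $p,q$ even.

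By separability, $\mathcal S(\mathbb R)$ is dense in $Z$, and the norm of $Z$ restricts to a regular invariant norm $N_0$. So (8) holds for some $D$ and some $L\ge2$. Put $d=L-1$. We claim that, for rational-valued $f,g\in\mathcal S(\mathbb R)$,
$$
\|f\|_{2j}\le\|g\|_{2j}\ \text{ for }1\le j\le d\quad\Longrightarrow\quad\|f\|_Z\le D'\|g\|_Z,\tag{9}
$$
where $D'$ depends only on $D$ and $d$.

Assume $g\ne0$, and solve the Vandermonde system
$$\sum_{r=1}^dw_rr^{2j}=\frac{\int f^{2j}}{\int g^{2j}}\qquad(1\le j\le d).$$
The right sides lie in $[0,1]$, so $|w_r|\le w$ for some $w=w(d)\ge1$. Set
$$\mu=\nu_f+\sum_r(w-w_r)\nu_{rg},\qquad\nu=w\sum_r\nu_{rg}.$$
The measure $\nu-\mu$ is symmetric and supported on a lattice $u\mathbb Z$. After adding a suitable mass at $0$, its moments of orders $0,\dots,2L-1$ vanish. Its generating Laurent polynomial is therefore divisible by $(z+z^{-1}-2)^L$, with a quotient invariant under $z\mapsto z^{-1}$. Hence $\nu-\mu$ is a linear combination of measures $\sigma^L_{x,u}$, and it lies in $\mathcal C_L$. By (8), (N1) and (N2),
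$$\|f\|_Z\le N_0(\mu)\le DN_0(\nu)\le Dwd^2\|g\|_Z.$$
This proves (9).

Let $\mathcal J$ be the set of $j\in\{1,\dots,d\}$ for which $\|\cdot\|_{2j}$ is bounded by a multiple of $\|\cdot\|_Z$ on $\mathcal S(\mathbb R)$. Fix a nonzero rational-valued $f$ and $\varepsilon>0$. For each $j\le d$ choose a rational-valued $g_j\ge0$ in $\mathcal S(\mathbb R)$ with $\|g_j\|_{2j}\ge\|f\|_{2j}$, as follows.

- If $j\notin\mathcal J$, choose it with $\|g_j\|_Z\le\varepsilon$.
- If $j\in\mathcal J$, take $g_j=c_j\mathbf 1_{(0,1)}$ with $c_j\le2\|f\|_{2j}$.

Apply (9) to $g=\sum_jg_j$ and let $\varepsilon\to0$. This gives
$$\|f\|_Z\le2D'\,\|\mathbf 1_{(0,1)}\|_Z\sum_{j\in\mathcal J}\|f\|_{2j}.$$
So $\mathcal J\ne\emptyset$, and the reverse estimate holds by the definition of $\mathcal J$. By density and Hölder's inequality, $Z=L^p\cap L^q$ with $p=2\min\mathcal J$ and $q=2\max\mathcal J$.

**Step 3: function spaces $Y$.** Since $Y$ embeds in $Y(E)$, it has an equivalent norm with (M).

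If $Y$ is on $(0,\infty)$, Step 2 gives $Y=L^p\cap L^q$ with $p\le q$ even. The functions in $Y(E)$ that are constant on the intervals $(k,k+1]$ form a copy of $\ell_p(E)$. Those supported in $(0,1)$ form a copy of $L^q(E)$, which contains $\ell_q(E)$. Step 1 gives $E\in\mathcal P_p\cap\mathcal P_q$.

If $Y$ is on $(0,1)$, it has nontrivial type by Corollary D. Hence its Boyd indices lie in $(1,\infty)$ [8, §2.b]. By a theorem of Johnson, Maurey, Schechtman and Tzafriri ([5]; [8, Theorem 2.f.1]), such a $Y$ is isomorphic to an r.i. space $Z$ on $(0,\infty)$ whose norm is equivalent to that of $Y$ on functions supported in $(0,1)$. Step 2 applies to $Z$. Restricting to $(0,1)$ gives $Y=L^p(0,1)$ for an even $p$. Then $Y(E)$ contains $\ell_p(E)$, and Step 1 gives $E\in\mathcal P_p$. ∎

## 5. Finite dimensions: proof of Theorem E

**Upper bound.** Let $\alpha=\max_{i\le k\le n}\mathbb P(|\|S_k\|-a_k|>t)$. We may assume $\alpha<1/(4d+2)$. Fix $i\le k\le l\le n$ with $l-k\le n/(4d)$. We first show that
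$$|a_k-a_l|\le2t.\tag{10}$$

Lévy's inequality gives $\mathbb P(\|S_k\|>a_l+t)\le2\alpha$. Since $3\alpha<1$, it follows that $a_k\le a_l+2t$.

Suppose $a_l>a_k+2t$. Choose $2d$ disjoint blocks of size $l-k$ in $\{1,\dots,l\}$, and let $Z_1,\dots,Z_{2d}$ be the corresponding block sums. Each $S_l-Z_j$ has the law of $S_k$. So with probability at least $1-(2d+1)\alpha>1/2$, we have $\|S_l\|>\|S_l-Z_j\|$ for all $j$. On this event a norming functional of $S_l$ is positive on every $Z_j$.

However, $2d$ hyperplanes through the origin cut $\mathbb R^d$ into at most
$$2\sum_{r<d}\binom{2d-1}r=2^{2d-1}$$
regions. Since the $Z_j$ are independent and symmetric, the probability that some functional is positive on all of them is at most $1/2$. (This is Wendel's argument [13].) The contradiction proves (10).

The reflected path $(2S_k-S_j)_{k\le j\le l}$ has the same law as $(S_j)_{k\le j\le l}$. By Lévy's inequality, outside an event of probability at most $5\alpha$, both paths have norm at most $a_l+t$ throughout, and $\|S_k\|\ge a_k-t$. Using (10) for pairs of indices in $[k,l]$, we then have, for $k\le j\le l$,
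$$\|S_j\|\le a_j+3t,\qquad \|S_j\|\ge2\|S_k\|-\|2S_k-S_j\|\ge2a_k-a_l-3t\ge a_j-7t.$$
At most $2d$ such intervals cover $\{i,\dots,n\}$. This gives the bound $10d\alpha$.

**Lower bound.** Linial and Novik [7] proved that for $V>d$ there is a centrally symmetric $d$-polytope with vertices $\pm x_1,\dots,\pm x_V$ in which any set of at most $c_0d/(1+\log(V/d))$ vertices, with no antipodal pair, is the vertex set of a face. Take $n=\lfloor c_1d/\log d\rfloor$ and $V=n^3$, with $c_1$ small enough that this applies to sets of size at most $n$.

For each nonempty such set $A$ of size at most $n$, choose a functional $y_A$ that equals $1$ on $A$ and is at most $1-\delta$ on all other vertices. One $\delta\in(0,1)$ serves for all $A$. Choose $\kappa>0$ with $1/(1+\kappa)>1-\delta/n$, and put
$$z_A=\frac1{|A|+\kappa}\sum_{x\in A}x.$$
Then $y_A(z_B)<y_A(z_A)$ whenever $B\ne A$. For $B\subsetneq A$ this holds because $s/(s+\kappa)$ is increasing. For $B\not\subset A$ it holds because $y_A(z_B)\le1-\delta/n$.

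Call $A$ *bad* if the indices $v$ of its vertices $\pm x_v$ sum to a multiple of $n$, and *good* otherwise. Take as unit ball the convex hull of the good $z_A$ and a sufficiently small Euclidean ball. This body is symmetric. The functionals $y_A$ show that $\|z_A\|=1$ for good $A$ and $\|z_A\|>1$ for bad $A$.

Let the $X_j$ be uniform on $\{\pm x_v\}$, and put $a_k=k+\kappa$. An index repeats among $X_1,\dots,X_n$ with probability at most $1/(2n)$. The partial sums of the indices are independent and uniform modulo $n$. Hence $\mathbb P(\|S_k\|\ne a_k)\le2/n$ for each $k\le n$, whereas for large $n$
$$
\mathbb P\big(\|S_k\|\ne a_k\text{ for some }n/2\le k\le n\big)\ge1-e^{-1/2}-\frac1{2n}\ge\frac13.
$$
By (5), $C_2\ge n/6$. ∎
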